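\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\dfn}{\textbf}
\newcommand{\cB}{{\EuScript B}}
\newcommand{\cC}{{\EuScript C}}
\newcommand{\cD}{{\EuScript D}}
\newcommand{\cK}{{\EuScript K}}
\newcommand{\cM}{{\EuScript M}}
\newcommand{\cN}{{\EuScript N}}
\newcommand{\cP}{{\EuScript P}}
\newcommand{\Sp}{Sp^\Sigma}
\newcommand{\SpN}{Sp^{\mathbb N}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\ME}{ME_0}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\we}{\stackrel{\sim}{\longrightarrow}}
\newcommand{\bwe}{\stackrel{\sim}{\longleftarrow}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
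\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\hEnd}{hEnd}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Spectral models for arbitrary stable model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every stable model category is Quillen equivalent to a
proper model category which is enriched, tensored, and cotensored over
symmetric spectra. No smallness, cofibrant generation, or properness
is assumed. It follows that every stable model category has a
canonical enrichment over symmetric spectra. This extends a theorem of
Dugger and solves a problem he posed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The maps between two objects of a stable model category ought to form
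a spectrum, and composition ought to be a pairing of spectra. This is
literally true in a \dfn{spectral} model category, meaning one which is
enriched, tensored, and cotensored over the category $\Sp$ of symmetric
spectra and satisfies the analog of Quillen's axiom SM7. Many stable
model categories carry no such structure. Dugger \cite{D} showed that
a stable, {\it combinatorial\/} model category is nevertheless Quillen
equivalent to a spectral one, and used this to give it a canonical
enrichment over $\Sp$. He suggested that the enrichment should exist
for all stable model categories, and left this open.

Here we construct the enrichment in general, by proving the stronger
statement that every stable model category has a spectral model. Since
spectral model categories are simplicial, this also settles the stable
case of Hovey's question whether every model category is Quillen
equivalent to a simplicial one \cite[Problem 8.9]{Ho2}.

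\subsection{An application}
Schwede and Shipley classified the stable model categories with a set
of compact generators, assuming them simplicial, proper, and
cofibrantly generated \cite[Th.~3.3.3]{SS2}. The three assumptions are
used to obtain a spectral model. Indeed, \cite[Th.~3.9.3]{SS2} says
that any spectral model category with a set of cofibrant-fibrant
compact generators is Quillen equivalent to the modules over the
spectral category spanned by those generators. Theorem~\ref{th:model}
below therefore gives the following.

\begin{cor}
A stable model category with a set of compact generators is Quillen
equivalent to the category of modules over a small spectral category.
If there is a single compact generator, it is Quillen equivalent to the
category of modules over a ring spectrum.
\end{cor}

\subsection{Statement of results}
A \dfn{Quillen map} is a Quillen pair, written in the direction of its
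left adjoint. Our main theorem is this:

\begin{thm}
\label{th:model}
For every stable model category $\cM$ there are Quillen equivalences
\[ \cM \we \cB \bwe \cN(\cM) \]
in which $\cB$ is pointed and $\cN(\cM)$ is proper and spectral. The
definition of $\cN(\cM)$ involves no choices. A Quillen map
$\cM\ra\cM'$ between stable model categories induces a spectral Quillen
map $\cN(\cM)\ra\cN(\cM')$, which is a Quillen equivalence if the
original map is.
\end{thm}

A \dfn{model enrichment} of $\cM$ is an $\Sp$-category $\sigma$ with the
same objects as $\cM$, together with an identity-on-objects functor from
$\cM$ to its underlying category. One requires $\sigma(a,x)$ to preserve
weak equivalences in each variable when $a$ is cofibrant and $x$ is
fibrant. We write $\ME(\cM)$ for the collection of model enrichments
modulo the {\it quasi-equivalence\/} of \cite[Sec.~3]{D}. A Quillen
equivalence $E\colon\cM\ra\cM'$ induces a bijection
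$E^*\colon\ME(\cM')\ra\ME(\cM)$.

\begin{thm}
\label{th:enrich}
There is exactly one way of assigning a class $\tau_\cM\in\ME(\cM)$ to
every stable model category $\cM$ so that
\begin{enumerate}[(i)]
\item $E^*\tau_{\cM'}=\tau_\cM$ for every Quillen equivalence
$E\colon\cM\ra\cM'$, and
\item if $\cM$ is spectral then $\tau_\cM$ is the class of the given
enrichment.
\end{enumerate}
These classes are preserved by zig-zags of Quillen equivalences even if
the intermediate model categories are not pointed. They agree with the
classes of \cite{D} whenever the latter are defined.
\end{thm}

\begin{cor}
\label{co:endo}
Every object $X$ of a stable model category has a homotopy endomorphism
ring spectrum $\hEnd(X)$, well-defined up to weak equivalence of
symmetric ring spectra. It depends only on the homotopy type of $X$ and
is invariant under zig-zags of Quillen equivalences. For a
cofibrant-fibrant object of a spectral model category it is the
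enriched endomorphism object.
\end{cor}

The method also applies to equivalences which have no adjoint. Call a
functor $\varphi\colon\cC\ra\cM$ between model categories a
\dfn{homotopy equivalence} if it preserves weak equivalences and there
is another such functor $\psi\colon\cM\ra\cC$ for which $\varphi\psi$
and $\psi\varphi$ are joined to the identities by zig-zags of natural
weak equivalences. The derived functors of a Quillen equivalence are
examples.

\begin{thm}
\label{th:homotopy}
If $\varphi\colon\cC\ra\cM$ is a homotopy equivalence between stable
model categories, then $\cC$ and $\cM$ are Quillen equivalent and
$\varphi^*\tau_\cM=\tau_\cC$.
\end{thm}

Spectral models were previously known in two main cases. The published
version of \cite{D} treats stable model categories which are Quillen
equivalent to combinatorial ones, and \cite{RSS} together with
\cite{SS2} treats those which are proper and cofibrantly generated. In
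both cases the homotopy category has a set of generators. For a general
stable model category, Lenhardt \cite{Le} enriched the {\it homotopy\/}
category over the stable homotopy category. Every stable
$\infty$-category is enriched in spectra \cite{GH}, and such an
enrichment can be rectified to a spectral category \cite{Ha}, but this
does not produce a model category or a Quillen equivalence.

\subsection{The construction}
With no generators available, we use presheaves of spectra on all of
$\cM$. We keep only those which in each degree are small coproducts of
representables. They form a locally small, proper, spectral model
category $\cN_0$, and $\cN(\cM)$ is the localization of $\cN_0$ whose
fibrant objects are representable up to homotopy.

There is a realization functor $L\colon\cN_0\ra\cM$, but its would-be
right adjoint $R$ need not land in $\cN_0$. So we pass to the comma
category $\cB=(L\downarrow\cM)$, which receives left adjoints from both
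$\cN_0$ and $\cM$. The weak equivalences of $\cB$ are detected in $\cM$,
and for this reason no properness of $\cM$ is needed. The main
technical step is to approximate $RX$ functorially by an object of
$\cN_0$. We do this at the price of enlarging $X$ by a trivial
cofibration.

Several ingredients come from earlier work. The cofibrant-projective
model structure on small presheaves, and the idea of localizing so that
the fibrant objects are homotopy representable, are due to Chorny and
his collaborators \cite{BiC,BlC}; there the domain is already enriched.
Our factorizations in $\cN_0$ are a case of Chorny's generalized small
object argument \cite{Ch}. Simplicial objects in coproduct completions
were studied in \cite{GHSS}. Model structures on the comma category of
a Quillen functor, with weak equivalences detected in one component,
appear in work of Bacard \cite{Ba}. The localization is of
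Bousfield--Friedlander type \cite{BF}, and the use of fibers to control
it in the stable case follows \cite{RSS}. Stable frames come from
\cite{SS1} and \cite{Le}.

Stability is used throughout, and we do not settle Hovey's question for
unstable model categories.

\subsection{Organization of the paper}
Section~\ref{se:presheaves} constructs $\cN_0$, and
Section~\ref{se:real} studies the functors $L$ and $R$.
Section~\ref{se:structures} builds the model categories $\cB$ and
$\cN(\cM)$, apart from the approximation step, which is postponed to
Section~\ref{se:postponed}. The theorems above are deduced in
Section~\ref{se:main}. Two appendices, independent of the rest, show
that some standard constructions can be made functorially.

\subsection{Terminology}
As in \cite{H} and \cite{Ho2}, model categories are locally small, have
small limits and colimits, and have functorial factorizations. This
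applies both to the ones we are given and to the ones we construct. For
auxiliary purposes we use a second universe, whose sets are called
\dfn{large}, in which these categories are sets.

We write $Q$ and $(-)^f$ for cofibrant and fibrant replacement. An
object is \dfn{acyclic} if it is weakly equivalent to the zero object.
For a model category $\cK$ and a large category $J$, we write
$\Ho(\cK^J)$ for the localization of the functor category at the
objectwise weak equivalences. We write $\cK_\infty$ for the underlying
$\infty$-category of $\cK$; its pushouts are computed by homotopy
pushouts \cite[Sec.~7.5]{Ci}.

The category $\Sp$ has the stable model structure of \cite{HSS}. It is
proper, its cofibrations are monomorphisms, and it has generating
cofibrations and trivial cofibrations with finitely presentable
domains. We write $\Fr_n$ for the free functor in level $n$. Fix
cofibrant models $\bS^d$ for the spheres, $d\in\mathbb Z$, with
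$\bS^0=\bS$ the unit, and put $\pi_dE=[\bS^d,E]$.

\section{Presheaves of spectra}
\label{se:presheaves}

Until the end of Section~\ref{se:structures} we fix a homotopy
equivalence $\varphi\colon\cC\ra\cM$ with $\cM$ stable. A model category
$\cC$ admitting such a $\varphi$ will be called \dfn{essentially stable};
it need not be pointed. The case $\varphi=\mathrm{id}$ is the one to
keep in mind. Note that $\varphi$ induces equivalences
$\cC_\infty\simeq\cM_\infty$ and $\Ho(\cC^J)\simeq\Ho(\cM^J)$ for every
$J$. In particular $\cC_\infty$ is stable.

\subsection{All presheaves}
Let $\cP$ be the category of functors from $\cC^{op}$ to large symmetric
spectra. For $A\in\cC$ let $yA$ be the presheaf of sets $\cC(-,A)$. Maps
$yA_+\wedge K\ra F$ in $\cP$ correspond to maps of spectra $K\ra F(A)$.

Call a map in $\cP$ a weak equivalence or fibration if it is one at
every {\it cofibrant\/} object of $\cC$. In the large universe this is
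a cofibrantly generated model structure. Its generators are the maps
$yA_+\wedge i$, with $A$ cofibrant and $i$ a generator for $\Sp$. It is
proper, stable, and spectral, and we write $\map(F,G)$ for its mapping
spectra.

Homotopy pushouts and homotopy pullbacks coincide in $\cP$. A fibration
is therefore a weak equivalence if and only if its fiber is acyclic.
Likewise, a map between fibrations over a common base is a weak
equivalence if and only if it is so on fibers. The next lemma lets us
change the fiber of a fibration.

\begin{lemma}
\label{le:fiber}
Let $F\ra G$ be a fibration in $\cP$ with fiber $\Phi$. Suppose given a
weak equivalence $\Phi_0\ra\Phi$ and a cofibration $\Phi_0\ra\Psi$. Map
$F\amalg_{\Phi_0}\Psi$ to $G$ using the zero map on $\Psi$, and factor
this map as a weak equivalence followed by a fibration $F'\ra G$. Then
the map from $\Psi$ to the fiber of $F'\ra G$ is a weak equivalence.
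\end{lemma}

\begin{proof}
Consider the diagram
\[ \xymatrix{ \Phi_0\ar[r]\ar[d] & \Psi\ar[r]\ar[d] & {*}\ar[d]\\
F\ar[r] & F'\ar[r] & G. } \]
The left square is a homotopy pushout. The outer rectangle is a
homotopy pullback, hence a homotopy pushout. So the right square is a
homotopy pushout, hence a homotopy pullback.
\end{proof}

\subsection{Presheaves built from families}
Let $\Fam(\cC)$ be the category of small families $(B_i)_{i\in I}$ of
objects of $\cC$. A map $(B_i)_{I}\ra(B'_j)_{I'}$ is a function
$u\colon I\ra I'$ together with maps $B_i\ra B'_{u(i)}$. This category is
locally small, complete, and cocomplete. To form a limit, take the
limit of the index sets and, for each of its elements, the limit of the
corresponding members. To form a colimit, take the colimit of the index
sets and, for each of its elements, the colimit of the diagram of
members lying over it. The functor $(B_i)\mapsto\coprod yB_i$ is a
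limit-preserving full embedding into presheaves of sets.

Let $\cN_0$ be the category of symmetric spectra in the pointed
simplicial objects of $\Fam(\cC)$. It is locally small, complete and
cocomplete, and it is enriched, tensored, and cotensored over $\Sp$
\cite[Sec.~7]{Ho1}. We regard it as a full subcategory of $\cP$. It
consists of those $F$ for which each presheaf $F_{n,k}$, of
$k$-simplices in level $n$, is a small coproduct of representables. The
inclusion preserves small limits and cotensors, and hence mapping
spectra. For $F\in\cN_0$ and any small spectrum $K$, the presheaf of
sets $A\mapsto\Hom(K,F(A))$ is a small limit of the $F_{n,k}$ and the
terminal presheaf. So it is again a family.

The inclusion does not preserve all colimits. Call a map in $\cN_0$
\dfn{split} if in each bidegree $(n,k)$ it is isomorphic to the inclusion
of a subfamily. Pushouts along split maps, and colimits of sequences of
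split maps, stay in $\cN_0$ when formed in $\cP$. If $i$ is a
monomorphism of small spectra then $yA_+\wedge i$ is a split map in
$\cN_0$, and so is any small wedge of such maps.

\begin{prop}
\label{pr:N0}
With the weak equivalences, cofibrations, and fibrations inherited from
$\cP$, the category $\cN_0$ is a proper, spectral model category. Its
cofibrations are split.
\end{prop}

\begin{proof}
Let $p\colon F\ra G$ be a map in $\cN_0$ and let $i\colon K\ra K'$ be a
generating cofibration of $\Sp$. The commutative squares from $i$ to
$p(A)$ form a presheaf
\[ \Hom(K,F)\times_{\Hom(K,G)}\Hom(K',G)=\coprod_j yB_j, \]
and the family $(B_j)$ is functorial in $p$. For every $i$ and $j$,
attach the cell $y(QB_j)_+\wedge i$ to $F$ using the square classified by
$QB_j\ra B_j$. If $A$ is cofibrant then each map $A\ra B_j$ lifts to
$QB_j$. So this solves every lifting problem of $i$ against $p(A)$.

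Repeat the process countably many times. Since the spectra $K$ are
finitely presentable, we obtain a functorial factorization of $p$ within
$\cN_0$ as a split cofibration followed by a trivial fibration. The
generating trivial cofibrations give the other factorization in the
same way. The remaining model category axioms, SM7 in its mapping
spectrum form, and right properness are inherited from $\cP$.

By the retract argument, a cofibration $F\ra G$ in $\cN_0$ is a retract
under $F$ of a split map $F\ra F'$. Thus $G$ is the fixed subobject of an
idempotent on $F'$ which fixes $F$. It follows that $F_{n,k}$ is a
coproduct summand of the presheaf $G_{n,k}$. As representables are
connected, it is a subfamily. Pushouts along cofibrations are therefore
computed in $\cP$, which gives left properness.
\end{proof}

\subsection{Local presheaves}
Call $F\in\cP$ \dfn{exact} if its restriction to the cofibrant objects
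preserves weak equivalences, takes the initial object to an acyclic
spectrum, and takes homotopy pushouts to homotopy pullbacks. Then
$\pi_0F$ is a functor on $\Ho(\cC)$. We call an exact $F$ \dfn{local} if
$\pi_0F$ is representable.

For exact $F$ we have $\pi_dF(B)\iso\pi_0F(\Sigma^dB)$, naturally in $F$.
So a map of exact presheaves is a weak equivalence as soon as it is
bijective on $\pi_0$. For the same reason, local presheaves are closed
under suspension and desuspension.

\begin{lemma}
\label{le:yoneda}
Let $F$ be local, with $\pi_0F$ represented by a cofibrant object $A$ and
an element $u\in\pi_0F(A)$. For every exact $H$, evaluation on $u$ is a
bijection $[F,H]_{\cP}\ra\pi_0H(A)$.
\end{lemma}

\begin{proof}
Restriction is a Quillen equivalence from $\cP$ to the projective model
category of presheaves on the cofibrant objects of $\cC$. By
\cite[Prop.~1.3.4.25]{Lu}, $\cP_\infty$ is therefore the
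$\infty$-category of presheaves of spectra on those objects. The
presheaves which preserve weak equivalences form the full subcategory
of presheaves on $\cC_\infty$, and $F$ and $H$ are exact functors on
$\cC_\infty^{op}$.

On a stable $\infty$-category, $\Omega^\infty$ is an equivalence from
exact spectrum-valued functors to left exact space-valued functors
\cite[Cor.~1.4.2.23]{Lu}. So
$[F,H]=[\Omega^\infty F,\Omega^\infty H]$. The element $u$ gives a map
$\Map(-,A)\ra\Omega^\infty F$ of left exact functors which is bijective on
$\pi_0$ at every object. Applying this at suspensions shows it is
bijective on all homotopy groups at the zero basepoint. Its value at
any object is a loop map, so it is an equivalence. The Yoneda lemma
finishes the proof.
\end{proof}

In particular, two local presheaves with isomorphic representing
objects are weakly equivalent.

\section{Realization}
\label{se:real}

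We now relate $\cN_0$ to $\cM$. The starting point is the following
functorial form of the stable frames of \cite{SS1} and \cite{Le}. It is
proved in Appendix~\ref{se:frames}.

\begin{prop}
\label{pr:frames}
There is a functor $A\mapsto\Gamma_A$ from $\cC$ to the category of left
Quillen functors $\Sp\ra\cM$ with the following property. For any
cofibrant model $K$ of the $d$-sphere, $A\mapsto\Gamma_A(K)$ is naturally
weakly equivalent to $\Sigma^d\varphi$, and hence is a homotopy
equivalence $\cC\ra\cM$.
\end{prop}

We fix such a $\Gamma$ and write $\Theta_d(A)=\Gamma_A(\bS^d)$.

\subsection{The functors $L$ and $R$}
\label{se:LR}
For $X\in\cM$, let $RX(A)$ be the value on $X$ of the right adjoint of
$\Gamma_A$. This defines a functor $R\colon\cM\ra\cP$ which preserves small
limits, fibrations, and trivial fibrations. If $X$ is fibrant then
\[ \pi_dRX(A)\iso[\Theta_dA,X]. \]

Let $F\in\cN_0$. A map $F\ra RX$ consists of one map
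$\Gamma_B(\Fr_n\Delta^k_+)\ra X$ for each member $B$ of each family
$F_{n,k}$. These are subject to a small set of equations, expressing
compatibility with basepoints and with the simplicial, symmetric, and
suspension operators. Each equation says that two maps out of some
object of $\cM$ agree. So a coequalizer defines a functor
$L\colon\cN_0\ra\cM$ with
\[ \cM(LF,X)\iso\cP(F,RX),\qquad L(yA_+\wedge K)\iso\Gamma_A(K). \]
So far we have used only that $\cM$ is pointed and cocomplete and that
each $\Gamma_A$ is a left adjoint.

By this isomorphism, $L$ preserves cofibrations, trivial cofibrations,
and all colimits in $\cN_0$ which are also colimits in $\cP$. It therefore
preserves weak equivalences between cofibrant objects, and cylinder
objects of cofibrant objects. Hence $[LF,X]\iso[F,RX]_\cP$ for $F$
cofibrant and $X$ fibrant. Moreover, $LQ$ preserves homotopy pushout
squares, as one sees by replacing the span with one made of
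cofibrations between cofibrant objects of $\cN_0$.

\begin{prop}
\label{pr:local}
\mbox{}
\begin{enumerate}[(a)]
\item A presheaf is local if and only if it is weakly equivalent to $RX$
for some fibrant $X$.
\item Let $F\in\cN_0$ be cofibrant and let $X$ be fibrant. If $F\ra RX$ is
a weak equivalence, then so is the corresponding map $LF\ra X$.
\item The local objects of $\cN_0$ are closed under retracts.
\end{enumerate}
\end{prop}

\begin{proof}
For fibrant $X$, the spectrum $RX(A)$ is an $\Omega$-spectrum whose $n$th
space is a homotopy function complex $\Map(\Gamma_A(\Fr_nS^0),X)$. The
functor $A\mapsto\Gamma_A(\Fr_nS^0)$ is a homotopy equivalence, so it
preserves homotopy initial objects and homotopy pushouts. Hence $RX$ is
exact. Since $\Theta_0$ is an equivalence on homotopy categories,
$\pi_0RX=[\Theta_0(-),X]$ is representable, and every representable
functor arises this way. Part (a) now follows from
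Lemma~\ref{le:yoneda}.

For (b) we may assume $X$ is also cofibrant, by lifting through the
trivial fibration $RQX\ra RX$. Choose a cofibrant $A$ and a weak
equivalence $\Theta_0A\ra X$. Its class $u\in\pi_0RX(A)$ is a universal
element. For fibrant $Z$, consider
\[ [X,Z]\ra[LF,Z]\iso[F,RZ]_\cP\iso[RX,RZ]_\cP\ra\pi_0RZ(A)\iso[\Theta_0A,Z]. \]
The map given by evaluation on $u$ is bijective by
Lemma~\ref{le:yoneda}. The whole composite is restriction along
$\Theta_0A\ra X$, so it is bijective too. Therefore $[X,Z]\ra[LF,Z]$ is
bijective for all $Z$.

By (a) and (b), an object $F\in\cN_0$ is local if and only if the natural
map $QF\ra R\bigl((LQF)^f\bigr)$ is a weak equivalence. This gives (c).
\end{proof}

\section{Two model structures}
\label{se:structures}

In this section we construct the middle and right-hand terms of the
zig-zag in Theorem~\ref{th:model}. Both constructions rest on
Proposition~\ref{pr:approx}.

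\subsection{The comma category}
Let $\cB$ be the category of pairs $(F,X)\in\cN_0\times\cM$ equipped with
a map $LF\ra X$, or equivalently a map $F\ra RX$. It is pointed and
locally small, and its limits are formed componentwise. The colimit of
a diagram $(F_i,X_i)$ has first component $F=\colim F_i$, and its second
component is the pushout of $LF\la\colim LF_i\ra\colim X_i$. So colimits
are componentwise whenever $L$ preserves the colimit of the $F_i$.

The projections to $\cM$ and $\cN_0$ have left adjoints
\[ i_\cM(X)=(*,X),\qquad i_\cN(F)=(F,LF). \]

\begin{prop}
\label{pr:approx}
There is a functorial map $(F,X)\ra(F',X')$ in $\cB$ such that $X\ra X'$
is a weak equivalence, $X'$ is fibrant, and $F'\ra RX'$ is a weak
equivalence.
\end{prop}

The proof is given in Section~\ref{se:postponed}, and uses nothing
from this section beyond the definition of $\cB$.

Define a map $(F,X)\ra(G,Y)$ in $\cB$ to be
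\begin{itemize}
\item a \dfn{weak equivalence} if $X\ra Y$ is one;
\item a \dfn{cofibration} if $F\ra G$ and $X\amalg_{LF}LG\ra Y$ are
cofibrations;
\item a \dfn{fibration} if $F\ra G$ and $X\ra Y$ are fibrations and
$F\ra G\times_{RY}RX$ is a weak equivalence in $\cP$.
\end{itemize}
Suppose both components are fibrations, with fibers $\Phi$ and $Z$. Then
$G\times_{RY}RX\ra G$ is a fibration with fiber $RZ$. So the last
condition holds if and only if $\Phi\ra RZ$ is a weak equivalence.

\begin{thm}
\label{th:B}
These classes make $\cB$ a model category, and $i_\cM\colon\cM\ra\cB$ is a
Quillen equivalence.
\end{thm}

\begin{proof}
The retract and two-out-of-three axioms are clear.

\smallskip
{\it Step 1: cofibrations and trivial fibrations.}
If $X\ra Y$ is a trivial fibration, so is $G\times_{RY}RX\ra G$. It follows
that the trivial fibrations of $\cB$ are the componentwise trivial
fibrations. Cofibrations lift against these: lift the first component,
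then the second.

Given any map $(F,X)\ra(G,Y)$, first factor $F\ra G$ through an object
$F_1$, and then factor $X\amalg_{LF}LF_1\ra Y$. Using a cofibration and a
trivial fibration both times gives one of the required factorizations.
Using a trivial cofibration and a fibration both times gives a trivial
cofibration of $\cB$ followed by a componentwise fibration. Call this
the {\it naive\/} factorization.

By the retract argument the cofibrations are characterized by their
lifting property, so they are closed under composition and pushout.
Both components of a cofibration are cofibrations, and pushouts along
it are componentwise. So trivial cofibrations are closed under pushout
as well. After applying the first factorization, we may and do assume
that the map of Proposition~\ref{pr:approx} is a trivial cofibration.

\smallskip
{\it Step 2: the other lifting axiom.}
Consider a square from a trivial cofibration $(U,W)\ra(V,W')$ to a
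fibration $(F,X)\ra(G,Y)$. Put $W_1=W\amalg_{LU}LV$ and
$H=G\times_{RY}RX$. Since $W\ra W'$ is a trivial cofibration, there is a
lift $\ell\colon W'\ra X$ in the second component. Together with $V\ra G$,
the composite $LV\ra W'\ra X$ determines a map $g\colon V\ra H$.

In the model category of presheaves under $U$ and over $G$, the object
$V$ is cofibrant and $F\ra H$ is a weak equivalence between fibrant
objects. So there is a map $k\colon V\ra F$ in this category whose
composite to $H$ is homotopic to $g$. The homotopy can be defined on any
cylinder. We choose a cylinder $V\amalg_UV\ra C\ra V$ obtained by
factoring in $\cN_0$.

Now work in the model category of objects of $\cM$ under $W$ and over
$Y$. Here $W_1$ is cofibrant, $X$ is fibrant, and $W\amalg_{LU}LC$ is a
cylinder for $W_1$. The map $C\ra H\ra RX$ gives a homotopy from
$\ell|_{W_1}$ to the map $k'\colon W_1\ra X$ induced by $LV\ra LF\ra X$.
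Since $\ell|_{W_1}$ extends over the cofibration $W_1\ra W'$, the homotopy
extension property shows that $k'$ extends too. This extension and $k$
together form the required lift.

\smallskip
{\it Step 3: the other factorization.}
By the naive factorization it suffices to treat a componentwise
fibration $(F,X)\ra(G,Y)$. Let $(\Phi,Z)$ be its fiber, and let
$(\Phi,Z)\ra(\Phi',Z')$ be the trivial cofibration of
Proposition~\ref{pr:approx}. Form the pushout
\[ (F,X)\amalg_{(\Phi,Z)}(\Phi',Z') \]
and map it to $(G,Y)$ using the zero map on $(\Phi',Z')$. Apply the naive
factorization to this map. We obtain, functorially, a trivial
cofibration $(F,X)\ra(F'',X'')$ and a componentwise fibration
$(F'',X'')\ra(G,Y)$. Let $(\Phi'',Z'')$ be the fiber of the latter.

The map $\Phi'\ra\Phi''$ is a weak equivalence by Lemma~\ref{le:fiber}.
The map $X\ra X''$ is a weak equivalence between fibrant objects of
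$\cM/Y$, so $Z\ra Z''$ is a weak equivalence by Ken Brown's lemma. Hence
$Z'\ra Z''$ is a weak equivalence between fibrant objects, and
$RZ'\ra RZ''$ is a weak equivalence. Since $\Phi'\ra RZ'$ is a weak
equivalence, so is $\Phi''\ra RZ''$. Thus $(F'',X'')\ra(G,Y)$ is a
fibration.

\smallskip
Finally, $i_\cM$ preserves cofibrations and weak equivalences. A map
$i_\cM X\ra(G,Y)$ is by definition a weak equivalence exactly when its
adjoint $X\ra Y$ is one. So $i_\cM$ is a Quillen equivalence.
\end{proof}

\subsection{The localization}
Call a map $f$ in $\cN_0$ a \dfn{local equivalence} if $[f,H]_\cP$ is
bijective for every local $H$. By Proposition~\ref{pr:local}(a), this
holds if and only if $LQf$ is a weak equivalence. Call $f$ a \dfn{local
fibration} if it is a fibration whose fiber is local. These definitions
depend only on the model category $\cC$, and not on $\varphi$ or $\Gamma$.

\begin{thm}
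\label{th:N}
The cofibrations of $\cN_0$, the local equivalences, and the local
fibrations form a proper, spectral model category $\cN(\cC)$. The functor
$i_\cN\colon\cN(\cC)\ra\cB$ is a Quillen equivalence.
\end{thm}

\begin{proof}
The two-out-of-three axiom is clear, and the retract axiom follows from
Proposition~\ref{pr:local}(c).

Recall that $LQ$ preserves homotopy pushouts and that $\cM$ is stable. So
in a homotopy pushout (equivalently, pullback) square of $\cN_0$, one
side is a local equivalence if and only if the opposite side is. This
gives properness. It also shows that a cofibration $U\ra V$ is a local
equivalence if and only if $L(V/U)$ is acyclic, and that a fibration
with fiber $\Phi$ is a local equivalence if and only if $LQ\Phi$ is
acyclic.

If $\Phi$ is local and $LQ\Phi$ is acyclic, then $\Phi$ is acyclic by
Proposition~\ref{pr:local}(a,b). Conversely, acyclic presheaves are
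local. So the trivial fibrations of $\cN(\cC)$ are those of $\cN_0$. This
gives one lifting axiom and one factorization.

Let $U\ra V$ be a cofibration and let $F\ra G$ be a local fibration with
fiber $\Phi$. Then
\[ \map(V,F)\ra\map(U,F)\times_{\map(U,G)}\map(V,G) \]
is a fibration with fiber $\map(V/U,\Phi)$. It is trivial if $F\ra G$ is.
Suppose instead that $U\ra V$ is a local equivalence. Each
$\Sigma^{-d}\Phi$ is local, so is weakly equivalent to $RX_d$ for some
fibrant $X_d$. Hence
\[ \pi_d\map(V/U,\Phi)\iso[V/U,RX_d]_\cP\iso[L(V/U),X_d]=0, \]
and the displayed fibration is again trivial. This proves SM7, and with
it the second lifting axiom.

For the second factorization we may start with a fibration $F\ra G$ of
$\cN_0$, with fiber $\Phi$. Let $(Q\Phi,LQ\Phi)\ra(\Psi,Z)$ be the trivial
cofibration of Proposition~\ref{pr:approx}. Then $\Psi$ is cofibrant and
local. Both $LQ\Phi\ra Z$ and $L\Psi\ra Z$ are weak equivalences, the
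second by Proposition~\ref{pr:local}(b). So the cofibration
$Q\Phi\ra\Psi$ is a local equivalence, and therefore so is
$F\ra F\amalg_{Q\Phi}\Psi$. Map this pushout to $G$ using zero on $\Psi$,
and factor in $\cN_0$ as a trivial cofibration followed by a fibration.
By Lemma~\ref{le:fiber} the fibration is local. All of this is
functorial, so $\cN(\cC)$ is a model category.

The projection $\cB\ra\cN(\cC)$ preserves trivial fibrations. It preserves
fibrations because the fiber $(\Phi,Z)$ of a fibration in $\cB$ satisfies
$\Phi\simeq RZ$. So $i_\cN$ is a Quillen map. Let $F$ be cofibrant, let
$(G,Y)$ be fibrant, and let $F\ra G$ be a map. Lift it to $F\ra QG$. The
map $LQG\ra Y$ is a weak equivalence by Proposition~\ref{pr:local}(b).
So $F\ra G$ is a local equivalence if and only if $LF\ra Y$ is a weak
equivalence. This says that $i_\cN$ is a Quillen equivalence.
\end{proof}

\section{The main results}
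\label{se:main}

We now let $\cC$ vary among the essentially stable model categories.
Define
\[ h\colon\cC\ra\cN(\cC),\qquad h(A)=y(QA)_+\wedge\bS. \]
This functor takes cofibrant values, and $Lh=\Theta_0Q$ is naturally
weakly equivalent to $\varphi$. By Theorems~\ref{th:B} and \ref{th:N},
$LQ$ induces an equivalence $\Ho\cN(\cC)\simeq\Ho\cM$. So $h$ preserves
weak equivalences and induces an equivalence of homotopy categories.

\begin{prop}
\label{pr:functorial}
A Quillen map $E\colon\cC\ra\cC'$ between essentially stable model
categories induces a spectral Quillen map $E_!\colon\cN(\cC)\ra\cN(\cC')$
with $E_!(yA_+\wedge K)\iso y(EA)_+\wedge K$. If $E$ is a Quillen
equivalence then so is $E_!$.
\end{prop}

\begin{proof}
Let $E'$ be the right adjoint of $E$. Since $yB\circ E\iso y(E'B)$, the
functor $F\mapsto F\circ E$ takes $\cN(\cC')$ to $\cN(\cC)$. Its left
adjoint $E_!$ is obtained as in (\ref{se:LR}), using the functors
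$K\mapsto y(EA)_+\wedge K$ in place of $\Gamma_A$.

Precomposition with $E$ preserves cotensors, so the adjunction is
spectral. It preserves the fibrations and trivial fibrations of $\cP$,
since $E$ preserves cofibrant objects. It preserves exact presheaves
because $E$ is left Quillen, and local ones because the derived functor
of $E$ has a right adjoint. So $E_!$ is a Quillen map. The last claim
follows because $E_!h$ and $hEQ$ are naturally weakly equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:model}]
Take $\varphi=\mathrm{id}$ in Theorems~\ref{th:B} and \ref{th:N}, and
apply Proposition~\ref{pr:functorial}.
\end{proof}

\begin{prop}
\label{pr:spectral}
If $\cM$ is a spectral model category, there is a spectral Quillen
equivalence $\Real\colon\cN(\cM)\ra\cM$ with $\Real\circ h\iso Q$.
\end{prop}

\begin{proof}
Spectral model categories are stable \cite[Lemma~3.5.2]{SS2}. Put
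$\Sing X=\map(-,X)$. In bidegree $(n,k)$ this is represented by the
cotensor of $X$ with $\Fr_n\Delta^k_+$, so it lies in $\cN(\cM)$. The left
adjoint $\Real$ is obtained as in (\ref{se:LR}) from the functors
$K\mapsto A\wedge K$, and satisfies $\Real\circ h\iso Q$.

The functor $\Sing$ preserves cotensors. By SM7 it takes fibrations and
trivial fibrations to such maps in $\cP$, and takes fibrant objects to
local presheaves. As it preserves fibers, it is right Quillen. Since
$h$ is an equivalence on homotopy categories, so is the derived functor
of $\Real$.
\end{proof}

\subsection{The canonical enrichment}
We use the following facts from \cite[Sec.~3]{D}, which hold for
arbitrary model categories.
\begin{enumerate}[(1)]
\item A functor $G\colon\cC\ra\cD$ preserving weak equivalences induces
$G^*\colon\ME(\cD)\ra\ME(\cC)$, by restricting enrichments along a
cofibrant-fibrant replacement of $G$. This depends only on $G$ up to
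natural weak equivalence, and so respects composition and identities.
For a Quillen map $E$ one writes $E^*=(EQ)^*$.
\item If $E$ is a spectral Quillen equivalence, then $E^*$ carries the
class of the given enrichment to the class of the given enrichment.
\item Up to weak equivalence, the ring spectrum $\sigma(X,X)$ of a
cofibrant-fibrant object depends only on the class of $\sigma$ and the
homotopy type of $X$.
\end{enumerate}
Write $\sigma_\cD$ for the class of the enrichment of a spectral model
category $\cD$. For essentially stable $\cC$, define
\[ \tau_\cC=h^*\sigma_{\cN(\cC)}\in\ME(\cC). \]

\begin{proof}[Proof of Theorem~\ref{th:enrich}]
Let $E\colon\cC\ra\cC'$ be a Quillen equivalence between essentially
stable model categories. By Proposition~\ref{pr:functorial} and facts
(1) and (2),
\[ E^*\tau_{\cC'}=(hEQ)^*\sigma_{\cN(\cC')}
=h^*E_!^*\sigma_{\cN(\cC')}=h^*\sigma_{\cN(\cC)}=\tau_\cC. \]
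This proves (i). It also proves the claim about zig-zags, because every
model category in a zig-zag of Quillen equivalences starting at a
stable one is essentially stable.

If $\cM$ is spectral, Proposition~\ref{pr:spectral} gives
$\tau_\cM=h^*\Real^*\sigma_\cM=\sigma_\cM$, which is (ii). Uniqueness holds
because (i) and (ii) force the class on each term in the zig-zag of
Theorem~\ref{th:model}. Finally, the class in \cite{D} is obtained by
transporting the enrichment of a spectral model category along Quillen
equivalences, so it equals $\tau_\cM$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:endo}]
Let $\hEnd(X)=\sigma(\tilde X,\tilde X)$, where $\sigma$ represents
$\tau_\cM$ and $\tilde X$ is a cofibrant-fibrant model of $X$. Apply
Theorem~\ref{th:enrich} and fact (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:homotopy}]
Let $\cB$ and $\cB'$ be the comma categories built from $\varphi$ and from
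$\mathrm{id}_\cC$, respectively. Theorems~\ref{th:B} and \ref{th:N} give
Quillen equivalences
\[ \cM\we\cB\bwe\cN(\cC)\we\cB'\bwe\cC. \]
The natural map $(*,LhA)\ra(hA,LhA)$ is a weak equivalence
$i_\cM Lh\ra i_\cN h$ in $\cB$. Using Theorem~\ref{th:enrich}, we conclude
that
\[ \tau_\cC=h^*i_\cN^*\tau_\cB=(Lh)^*i_\cM^*\tau_\cB=\varphi^*\tau_\cM.
\qedhere \]
\end{proof}

\section{The postponed approximation}
\label{se:postponed}

It remains to prove Proposition~\ref{pr:approx}. We attach cells to $F$
in order to correct its homotopy groups at all cofibrant objects at
once. Only a set of cells can be used, and they must be chosen
functorially. Their maps to $RX$ will be defined after enlarging $X$, by
means of Lemma~\ref{le:natural}.

\begin{lemma}
\label{le:step}
There is a functorial map $(F,X)\ra(F^\sharp,X^\sharp)$ in $\cB$, with
$F\ra F^\sharp$ a cofibration, $X\ra X^\sharp$ a trivial cofibration, and
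$F^\sharp\in\cN_0$ and $X^\sharp$ fibrant, such that for every cofibrant
$A\in\cC$ and every $d\in\mathbb Z$:
\begin{enumerate}[(a)]
\item the map $\pi_dF^\sharp(A)\ra\pi_dRX^\sharp(A)$ is onto;
\item if $F$ and $X$ are fibrant, the kernel of $\pi_dF(A)\ra\pi_dRX(A)$
maps to zero in $\pi_dF^\sharp(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $d$ for the moment. Write $K=\bS^d$ and $\Theta=\Theta_d$, and let
$K\ra CK$ be the inclusion into the cone. Recall that $\Theta$ takes
cofibrant values and induces an equivalence $\Ho(\cC^J)\ra\Ho(\cM^J)$ for
every $J$.

\smallskip
{\it Generators.}
Take $J=\cB$, and regard $X$ as an object of $\cM^J$. Choose an
objectwise cofibrant-fibrant $T_d\in\cC^J$ with $\Theta T_d\iso X$ in
$\Ho(\cM^J)$. By Lemma~\ref{le:natural}(b) there are a natural trivial
cofibration $X\ra X_d$ and a natural weak equivalence
$\Theta T_d\ra X_d$. The latter corresponds to a map
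$(yT_d)_+\wedge K\ra RX_d$.

\smallskip
{\it Relations.}
Write $\Hom(K,F)=\coprod_{i\in I}yB_i$. Now let $J$ be the category of
objects $(F,X)$ of $\cB$ with a chosen index $i\in I$, and maps preserving
the chosen index. Then $B=B_i$ is an object of $\cC^J$. The composite
$yB_+\wedge K\ra F\ra RX$ gives a natural map $\theta\colon\Theta B\ra X$.

Replace $\theta$ naturally by a fibration between fibrant objects and
take its fiber. This gives a morphism $\kappa\colon Z\ra\Theta B$ in
$\Ho(\cM^J)$ with $\theta\kappa=0$. At each object of $J$, every map in
$\Ho(\cM)$ annihilated by $\theta$ factors through $\kappa$. Since $\Theta$
is an equivalence, we may assume $\kappa=\Theta t$ for a morphism
$t\colon T'\ra B$ in $\Ho(\cC^J)$. By Lemma~\ref{le:natural}(a) and a
factorization, we may further assume that $T'\ra B\ra B^f$ is
represented by a natural fibration. Put
\[ T_{d,i}=Q(T'\times_{B^f}B). \]
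We make no claim about the homotopy type of this pullback. We need only
two properties of the natural map $T_{d,i}\ra B$.

First, it factors through $t$ in $\Ho(\cC^J)$, so
$\Theta T_{d,i}\ra X$ is zero in $\Ho(\cM^J)$. By
Lemma~\ref{le:natural}(c) there is a natural trivial cofibration
$X\ra X_{d,i}$ such that $\Theta T_{d,i}\ra X_{d,i}$ extends naturally over
the cofibration $\Gamma_{T_{d,i}}(K)\ra\Gamma_{T_{d,i}}(CK)$.

Second, fix an object of $J$, and let $f\colon A\ra B$ be a map with $A$
cofibrant and $\theta\circ\Theta f=0$ in $\Ho(\cM)$. Then $f$ factors
through $t$ in $\Ho(\cC)$. As $T'\ra B^f$ is a fibration between fibrant
objects, the homotopy lifting property shows that $A\ra B^f$ lifts
strictly to $T'$. So $f$ factors through the pullback, and hence through
$T_{d,i}$.

\smallskip
{\it Assembly.}
Now let $d$ and $i$ vary. Form $F_1$ from $F$ by wedging on each
$(yT_d)_+\wedge\bS^d$, and by attaching each $(yT_{d,i})_+\wedge C\bS^d$
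along
\[ (yT_{d,i})_+\wedge\bS^d\ra(yB_i)_+\wedge\bS^d\ra F. \]
Let $X_1$ be the colimit under $X$ of all the $X_d$ and $X_{d,i}$. Then
$F\ra F_1$ is a cofibration in $\cN_0$ and $X\ra X_1$ is a trivial
cofibration. The maps constructed above give $LF_1\ra X_1$. A map in
$\cB$ sends indices to indices and so induces maps in the categories $J$.
Therefore $(F_1,X_1)$ is functorial in $(F,X)$. Put $F^\sharp=F_1^f$ and
$X^\sharp=(X_1\amalg_{LF_1}LF^\sharp)^f$.

For (a), we have
$\pi_dRX^\sharp(A)\iso[\Theta_dA,\Theta_dT_d]\iso[A,T_d]$. Each class is
represented by a map $A\ra T_d$, and so comes from the summand
$(yT_d)_+\wedge\bS^d$.

For (b), an element of $\pi_dF(A)$ is represented by a map
$\bS^d\ra F(A)$, that is, by an index $i$ and a map $f\colon A\ra B_i$. Its
image in $[\Theta_dA,X]$ is $\theta\circ\Theta_df$. If this vanishes then
$f$ factors through $T_{d,i}$, and so $\bS^d\ra F_1(A)$ extends over the
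cone.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:approx}]
Iterate Lemma~\ref{le:step} to obtain a sequence $(F^{(m)},X^{(m)})$
starting from $(F,X)$. Let $F'=\colim F^{(m)}$ and
$X'=(\colim X^{(m)})^f$. The first colimit is computed in $\cP$, so
$(F',X')$ is an object of $\cB$. Each $X^{(m)}\ra X'$ is a weak
equivalence. For $m\geq1$ it follows that $RX^{(m)}\ra RX'$ is a weak
equivalence.

Let $A$ be cofibrant. The $F^{(m)}(A)$ are $\Omega$-spectra for $m\geq1$,
so $\pi_dF'(A)=\colim\pi_dF^{(m)}(A)$. The map from this group to
$\pi_dRX'(A)$ is onto by Lemma~\ref{le:step}(a), and injective by
Lemma~\ref{le:step}(b).
\end{proof}

\appendix

\section{Natural maps up to homotopy}
\label{se:natural}

Let $\cK$ be a model category and $J$ a large category. The category
$\cK^J$ need not be a model category, but it has objectwise
factorizations. In this appendix, cofibrations, fibrations, and weak
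equivalences in $\cK^J$ are always meant objectwise.

The cofibrant objects of $\cK^J$ form a category of cofibrant objects in
the sense of Brown. The functor $Q$ shows that its homotopy category is
equivalent to $\Ho(\cK^J)$. We use two facts about such a category, dual
to \cite[Sec.~2, Th.~1]{Br}. Every morphism in the homotopy category
has the form $s^{-1}f$ with $s$ a weak equivalence. Two maps agree in
the homotopy category if and only if they become left homotopic after
postcomposing with a weak equivalence.

\begin{lemma}
\label{le:natural}
Let $U,V\in\cK^J$.
\begin{enumerate}[(a)]
\item If $V$ is fibrant, every morphism $U\ra V$ in $\Ho(\cK^J)$ is
represented by natural maps $U\bwe U'\ra V$ with $U'$ cofibrant.
\item If $U$ is cofibrant, every morphism $U\ra V$ in $\Ho(\cK^J)$ is
represented by natural maps $U\ra V'\la V$ with $V\ra V'$ a trivial
cofibration.
\item Suppose $\cK$ is pointed, $U$ is cofibrant, and $U\ra C$ is a
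cofibration. If a natural map $f\colon U\ra V$ is zero in $\Ho(\cK^J)$,
there is a trivial cofibration $V\ra V'$ such that $U\ra V'$ extends
over $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), represent the morphism by $U\ra V_1\bwe QV$. Factor
$U\amalg QV\ra V_1$ as a cofibration into an object $V_2$ followed by a
trivial fibration. Then $QV\ra V_2$ is a trivial cofibration, and we push
it out along $QV\ra V$. Part (a) is the dual of (b), followed by
cofibrant replacement.

For (c), factor $f$ as a cofibration followed by a trivial fibration.
Trivial cofibrations are stable under pushout, so it suffices to treat
the first factor. Thus we may assume $V$ is cofibrant. There is then a
weak equivalence $s\colon V\ra V_1$ with $sf$ left homotopic to zero.
Collapsing one end of the cylinder shows that $sf$ extends over a
cofibration $U\ra W$ with $W$ acyclic.

Factor $V\amalg_UW\ra V_1$ as a cofibration into an object $V_2$ followed
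by a trivial fibration. Then $V\ra V_2$ is a trivial cofibration. Choose
a cofibration $W\amalg_UC\ra W'$ with $W'$ acyclic. The map $W\ra W'$ is a
trivial cofibration, and $V'=V_2\amalg_WW'$ has the required property.
\end{proof}

A map in $\cK$ is a weak equivalence exactly when it is invertible in
$\Ho(\cK)$. So the lemma also shows that isomorphic objects of
$\Ho(\cK^J)$ are joined by a zig-zag of natural weak equivalences.

\subsection{Suspension}
\label{se:susp}
Let $\cM$ be stable. Define $\Sigma U$ as a functorial homotopy pushout of
$*\la U\ra *$, and define $\Omega$ dually. Consider a commutative square in
$\cM^J$ with initial vertex $U$, terminal vertex $V$, and the other two
vertices acyclic. Its span maps by a natural weak equivalence to
$*\la U\ra *$, and dually for its cospan. So the square determines
morphisms $\Sigma U\ra V$ and $U\ra\Omega V$ in $\Ho(\cM^J)$.

If the square is objectwise a homotopy pushout then it is also a
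homotopy pullback, and both morphisms are isomorphisms. Applying this
to the squares which define $\Sigma$ and $\Omega$ gives
$\Omega\Sigma\iso\mathrm{id}\iso\Sigma\Omega$ in $\Ho(\cM^\cM)$. Hence
$\Sigma^d$ is a homotopy equivalence for every $d\in\mathbb Z$, where
$\Sigma^{-1}$ means $\Omega$.

\section{Functorial stable frames}
\label{se:frames}

Here we prove Proposition~\ref{pr:frames}. We first follow
\cite[Sec.~6]{SS1} and \cite{Le} to construct functors out of the
category $\SpN$ of sequential spectra \cite{BF}, taking care that the
construction is natural. We then pass to symmetric spectra.

Give the category $c\cM$ of cosimplicial objects its Reedy model
structure. An object $Y\in c\cM$ determines a functor
$K\mapsto Y\wedge K$ on pointed simplicial sets, with right adjoint
$\Map(Y,-)$. Call $Y$ a \dfn{frame} if it is Reedy cofibrant and all its
structure maps are weak equivalences. In that case $Y\wedge-$ is left
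Quillen, and the natural map from $Y$ to the constant object on $Y^0$ is
a weak equivalence.

Define $sY$ by $sY\wedge K=Y\wedge(K\wedge S^1)$. The functor $s$ is a left
Quillen endofunctor of $c\cM$ which preserves frames
\cite[Sec.~6]{SS1}. Let $w$ be its right adjoint. For a natural family
of frames $Y$, the cofiber sequence $S^0\ra CS^0\ra S^1$ and
(\ref{se:susp}) give a natural weak equivalence
$(sY)^0\simeq\Sigma(Y^0)$.

\begin{lemma}
\label{le:tower}
There are functors $Y_n\colon\cC\ra c\cM$, $n\geq0$, whose values are Reedy
fibrant frames, together with natural weak equivalences
$sY_{n+1}\ra Y_n$, such that $Y_0^0\iso\varphi$ in $\Ho(\cM^\cC)$.
\end{lemma}

\begin{proof}
Let $Y_0$ be a cofibrant-fibrant replacement of the constant object on
$\varphi$. Given $Y_n$, let $Y'$ be a cofibrant replacement of the
constant object on $\Omega(Y_n^0)$. Then
$(sY')^0\iso\Sigma\Omega(Y_n^0)\iso Y_n^0$ in $\Ho(\cM^\cC)$. As both are
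frames, $sY'\iso Y_n$ in $\Ho((c\cM)^\cC)$.

By Lemma~\ref{le:natural}(b) we get natural weak equivalences
$sY'\ra V\la Y_n$, and we may take $V$ fibrant. Passing to adjoints gives
$Y'\ra wV\bwe wY_n$. By Lemma~\ref{le:natural}(a) this is represented by
$Y'\bwe Y''\ra wY_n$ with $Y''$ cofibrant. Factor $Y''\ra wY_n$ as a trivial
cofibration followed by a fibration $Y_{n+1}\ra wY_n$.

The values of $Y_{n+1}$ are Reedy fibrant frames. At each object of
$\cC$, the map $Y_{n+1}\ra wY_n$ corresponds to an isomorphism under the
derived adjunction. So $sY_{n+1}\ra Y_n$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:frames}]
We use twice the following criterion. A right adjoint is right Quillen
if it preserves trivial fibrations, and fibrations between fibrant
objects \cite[Prop.~8.5.4]{H}. Suppose the target is $\SpN$ or $\Sp$. Then
it suffices that the functor take fibrations to level fibrations,
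trivial fibrations to level trivial fibrations, and fibrant objects to
$\Omega$-spectra.

For $A\in\cC$, the functor $X\mapsto\{\Map(Y_n(A),X)\}_n$ from $\cM$ to
$\SpN$ is a right adjoint \cite[Sec.~3]{Le}. It satisfies these
conditions by Lemma~\ref{le:tower}. Its left adjoint $\Gamma'_A$ is
therefore left Quillen. It is natural in $A$ and sends the sphere
spectrum to $Y_0(A)^0$.

Next we construct a left Quillen functor $\Lambda\colon\Sp\ra\SpN$ which
preserves the sphere up to weak equivalence. The model category $\SpN$
is cofibrantly generated and enriched over pointed simplicial sets, all
of which are cofibrant. It therefore has a cofibrant replacement
$\tilde Q\ra\mathrm{id}$ which is enriched over pointed simplicial sets
\cite[Sec.~13.2]{R}. Let $E$ be a fibrant replacement of the sphere in
$\SpN$, and put $G_n=\tilde Q(E^{S^n})$.

Symmetric spectra are the enriched functors on a category with objects
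$n\geq0$, and $n\mapsto S^n$ is one such functor. So $n\mapsto G_n$ is a
contravariant enriched functor on that category. Hence
$X\mapsto\{\Map(G_n,X)\}_n$ is a functor $\SpN\ra\Sp$, with a left adjoint
$\Lambda$ given by a coend. The $G_n$ are cofibrant. The maps
$G_{n+1}\wedge S^1\ra G_n$ are stable equivalences, since they cover the
evaluation maps $E^{S^{n+1}}\wedge S^1\ra E^{S^n}$. So the criterion
applies and $\Lambda$ is left Quillen. Also $\Lambda\bS=G_0$ is a cofibrant
model of the sphere.

Define $\Gamma_A=\Gamma'_A\circ\Lambda$. Then $A\mapsto\Gamma_A(\bS)$ is
naturally weakly equivalent to $\varphi$. Weakly equivalent cofibrant
spectra $K$ give naturally weakly equivalent functors
$A\mapsto\Gamma_A(K)$. Finally, the cofiber sequence
$K\ra CK\ra K\wedge S^1$ and (\ref{se:susp}) give
$\Gamma_{(-)}(K\wedge S^1)\iso\Sigma\,\Gamma_{(-)}(K)$ in $\Ho(\cM^\cC)$. As
$\Sigma$ is invertible, the claim follows for spheres of every
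dimension.
\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[Ba]{Ba} H. Bacard, \emph{Some functorial factorizations for
Quillen functors}, arXiv:2006.07371.

\bibitem[BiC]{BiC} G. Biedermann and B. Chorny, \emph{Duality and small
functors}, arXiv:1210.0723.

\bibitem[BlC]{BlC} D. Blanc and B. Chorny, \emph{Representability
theorems, up to homotopy}, arXiv:1903.03960.

\bibitem[BF]{BF} A. K. Bousfield and E. M. Friedlander, \emph{Homotopy
theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes
in Math. 658, Springer, 1978, 80--130.

\bibitem[Br]{Br} K. S. Brown, \emph{Abstract homotopy theory and
generalized sheaf cohomology}, Trans. Amer. Math. Soc. 186 (1973),
419--458.

\bibitem[Ch]{Ch} B. Chorny, \emph{A generalization of Quillen's small
object argument}, J. Pure Appl. Algebra 204 (2006), 568--583.

\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Higher categories and homotopical
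algebra}, Cambridge University Press, 2019.

\bibitem[D]{D} D. Dugger, \emph{Spectral enrichments of model
categories}, Homology Homotopy Appl. 8 (2006), 1--30;
arXiv:math/0502006.

\bibitem[GHSS]{GHSS} N. Gambino, S. Henry, C. Sattler, and K.
Szumi{\l}o, \emph{The effective model structure and $\infty$-groupoid
objects}, Forum Math. Sigma 10 (2022), e34.

\bibitem[GH]{GH} D. Gepner and R. Haugseng, \emph{Enriched
$\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279
(2015), 575--716.

\bibitem[Ha]{Ha} R. Haugseng, \emph{Rectification of enriched
$\infty$-categories}, Algebr. Geom. Topol. 15 (2015), 1931--1982.

\bibitem[H]{H} P. S. Hirschhorn, \emph{Model categories and their
localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Ho1]{Ho1} M. Hovey, \emph{Spectra and symmetric spectra in
general model categories}, J. Pure Appl. Algebra 165 (2001), 63--127.

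\bibitem[Ho2]{Ho2} M. Hovey, \emph{Model categories}, Math. Surveys
Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[HSS]{HSS} M. Hovey, B. Shipley, and J. Smith, \emph{Symmetric
spectra}, J. Amer. Math. Soc. 13 (2000), 149--208.

\bibitem[Le]{Le} F. Lenhardt, \emph{Stable frames in model categories},
arXiv:1002.2837.

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[RSS]{RSS} C. Rezk, S. Schwede, and B. Shipley, \emph{Simplicial
structures on model categories and functors}, Amer. J. Math. 123
(2001), 551--575.

\bibitem[R]{R} E. Riehl, \emph{Categorical homotopy theory}, Cambridge
University Press, 2014.

\bibitem[SS1]{SS1} S. Schwede and B. Shipley, \emph{A uniqueness theorem
for stable homotopy theory}, Math. Z. 239 (2002), 803--828.

\bibitem[SS2]{SS2} S. Schwede and B. Shipley, \emph{Stable model
categories are categories of modules}, Topology 42 (2003), 103--153.

\end{thebibliography}

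\end{document}
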